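\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{a4wide,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\wc}{\rightharpoonup}
\newcommand{\oball}{\mathbf{U}}
\newcommand{\cball}{\mathbf{B}}
\newcommand{\HM}{\mathcal{H}}
\newcommand{\LM}{\mathcal{L}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\QM}{\mathsf{QM}}
\newcommand{\cech}{\check{\mathsf{H}}}
\newcommand{\mr}{\mathbin{\llcorner}}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

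\title[Limits of quasiminimal sets and Plateau's problem]{Limits of quasiminimal sets and Plateau's problem with \v{C}ech homological conditions: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the two main theorems of Y.~Fang's paper on quasiminimal sets in a submanifold of $\R^n$: the theorem on weak limits, and the existence of solutions to Plateau's problem with \v{C}ech homological conditions. One explicit map replaces the Federer--Fleming construction, and the submanifold need only be of class $C^1$. The limit theorem is false as originally stated. We prove a corrected form under the same hypotheses, which gives the original conclusion in every case where that conclusion is true.
\end{abstract}
\maketitle

\section{Introduction}

In Reifenberg's form of Plateau's problem, one minimizes the Hausdorff measure $\HM^d$ among compact sets in which given \v{C}ech homology classes of the boundary vanish. It was solved in $\R^n$ by Reifenberg \cite{Rei} for compact coefficient groups and by Fang \cite{Fang16} for all groups; see also \cite{FK,Lab2}. The obstacle is that $\HM^d$ is not lower semi-continuous. David \cite{Dav} proved that it is so along uniformly quasiminimal sequences, and that their limits are quasiminimal. De Lellis, Ghiraldin and Maggi \cite{DGM}, and De Philippis, De Rosa and Ghiraldin \cite{DDG}, worked instead with weak limits of the measures carried by a minimizing sequence. Labourie \cite{Lab1} combined the two approaches, allowing sliding boundaries and more general energies, and Fang \cite{Fang20} did so on submanifolds of class $C^2$. These two papers are the closest to the present one.

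Our purpose is to give a short proof of Theorems 1.1 and 1.2 of \cite{Fang20}. Throughout, $1\le d\le m\le n$, and $\Omega\subseteq\R^n$ is a closed set which is an $m$-dimensional submanifold of class $C^1$, with possibly empty boundary $\partial\Omega$. The classes $\QM_d$ are defined in Section 2.

\begin{theorem}\label{thm:QM}
Let $U\subseteq\R^n$ be open, with $U\cap\Omega\ne\emptyset$ and $U\cap\partial\Omega=\emptyset$. Let $E_k\in\QM_d(\Omega,U,M_k,\varepsilon_k)$, $M=\limsup_kM_k$ and $\varepsilon=\limsup_k\varepsilon_k$. Assume that $\HM^d\mr(E_k\cap U)\wc\mu$ in $U$, that $M(0+)<\infty$, and that $\varepsilon(r)=o(r^d)$ as $r\to0$. Put
\[
\Sigma=U\cap\spt\mu,\qquad E=\{x\in U:\Theta^{*d}(\mu,x)>0\}.
\]
Then:
\begin{enumerate}
\item $E\in\QM_d(\Omega,U,M,\varepsilon)$, $E$ is $d$-rectifiable, and $\HM^d\mr E\le\mu\mr E\le M(0+)\,\HM^d\mr E$;
\item $\HM^d(E\cap O)\le\liminf_k\HM^d(E_k\cap O)$ for every open $O\subseteq U$;
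\item $\limsup_k\HM^d(E_k\cap H)\le M(0+)\,\HM^d(\Sigma\cap H)$ for every compact $H\subseteq U$;
\item $\Sigma=E$ if and only if $\HM^d\mr\Sigma$ is locally finite in $U$. This holds if $\varepsilon(r)=o(r^m)$, and also if $\sup_k\varepsilon_k(r)=o(r^d)$.
\end{enumerate}
\end{theorem}

Theorem 1.1 of \cite{Fang20} asserts the quasiminimality in (1), together with (2) and (3), with $\Sigma$ in place of $E$. Example \ref{ex} shows that the first two assertions can then fail. Quasiminimal sets are locally $\HM^d$-finite by definition, so by (4) we recover the statement of \cite{Fang20} whenever it is true. In particular we recover it for minimizing sequences, where $\varepsilon\equiv0$, and the existence theorem needs no correction. Its terminology is recalled in Section 5.

\begin{theorem}\label{thm:P}
Let $B_0\subsetneq\Omega$ be a compact set containing $\partial\Omega$, let $G$ be any abelian group, and let $L$ be a subgroup of $\cech_{d-1}(B_0;G)$. If the sets spanning $L$ admit a uniformly bounded minimizing sequence, then there is a minimizer. In particular, there is a minimizer if competitors exist and either $\Omega$ or $\R^n\setminus\Omega$ is bounded.
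\end{theorem}

Three things make the proof short.
\begin{itemize}
\item To deform a set into a skeleton, we apply one staircase function to each coordinate (Theorem \ref{thm:def}). There is no induction over faces, no Lipschitz extension and no Whitney decomposition.
\item The upper density bound, the lower density bound and the rectifiability all follow from one inequality for $\mu$ (Lemma \ref{le:decay}). We never examine the unrectifiable parts of the $E_k$, and we use neither varifolds nor Preiss's theorem.
\item To test the limit against a deformation $\varphi$, we first push all but a small part of $E_k$ into $E$ itself, and then apply $\varphi$. Up to a small error the result is a \emph{subset} of $\varphi(E)$, so the overlaps of a non-injective $\varphi$ need no analysis.
\end{itemize}
The outside results we use are textbook ones. The deepest is the Besicovitch--Federer projection theorem, on which \cite{Fang20} also relies.

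Several ideas are borrowed. Averaging over translations of a grid comes from \cite{FF,Whi}, and balancing the dilation of a small set against the chance of meeting it is familiar from proofs of the deformation theorem, for instance in \cite{You}. Density bounds by deformation and hole filling appear in \cite{DS,DDG,Fang20}, and the use of the projection theorem for rectifiability goes back to Almgren \cite{Alm}. Proposition \ref{prop:one} follows the argument of \cite{DDG} and \cite[Lemma 4.13]{Fang20}, and Lemma \ref{le:span} is a variant of \cite[Lemma 6.2]{Fang20}; see also \cite{Lab2}. Modifying $\varphi$ so that it crushes a neighbourhood of most of $E$ is the strategy of \cite{Dav,Lab1}. For that purpose Fang composes $\varphi$ with projections onto tangent planes, whereas we use $C^1$ submanifolds that nearly coincide with $E$. Retractions onto a limit set are also used by De Lellis and Glaudo \cite{DG}.

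\section{Preliminary}

Open and closed balls are written $\oball(x,r)$ and $\cball(x,r)$, and $X^t=\{x:\dist(x,X)<t\}$. We normalize $\HM^s$ to agree with Lebesgue measure $\LM^s$ on $\R^s$, write $\omega_s$ for the volume of the unit ball, and put $\Theta^{*s}(\nu,x)=\limsup_{r\to0}\nu(\cball(x,r))/(\omega_sr^s)$. If $\nu_k\wc\nu$, then $\nu(O)\le\liminf\nu_k(O)$ for open $O$, and $\limsup\nu_k(H)\le\nu(H)$ for compact $H$.

\begin{definition}\label{def:QM}
For $\varphi:\Omega\to\Omega$ let $W_\varphi=\{x:\varphi(x)\ne x\}$. We call $\varphi$ a \emph{deformation in $U$}, and write $\varphi\in\mathcal D(\Omega,U)$, if it is Lipschitz and homotopic to $\id_\Omega$, and $W_\varphi\cup\varphi(W_\varphi)$ lies in a compact subset of $U$.

Let $M:[0,\infty)\to[1,\infty]$ and $\varepsilon:[0,\infty)\to[0,\infty]$ be nondecreasing. A set $F\subseteq\Omega$ belongs to $\QM_d(\Omega,U,M,\varepsilon)$ if
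\begin{itemize}
\item[(a)] $F\cap U$ is relatively closed and locally $\HM^d$-finite in $U$;
\item[(b)] for every $\varphi\in\mathcal D(\Omega,U)$, with $r=\diam W_\varphi$,
\[
\HM^d(F\cap W_\varphi)\le M(r)\,\HM^d(\varphi(F\cap W_\varphi))+\varepsilon(r),
\]
the condition being void if $M(r)=\infty$;
\item[(c)] $\HM^d(F\cap\oball(x,r))>0$ for all $x\in F\cap U$ and $r>0$.
\end{itemize}
\end{definition}

\begin{remark}
This is the definition of \cite{Fang20}. There $r$ is written $\diam(W_\varphi\cap\varphi(W_\varphi))$, but $W_\varphi\subseteq\varphi(W_\varphi)$. Indeed, $\varphi$ maps each component of $\Omega\setminus\partial\Omega$ properly to itself, with degree $1$ modulo $2$. On a compact component this follows from the homotopy; on the others, points outside the closure of $W_\varphi\cup\varphi(W_\varphi)$ are covered exactly once. So $\varphi$ is onto, and a point of $W_\varphi$ can only be the image of a point of $W_\varphi$. For the variant with a union in place of the intersection, see Remark \ref{rem:union}.
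\end{remark}

\begin{example}\label{ex}
Let $d<n$ and $\Omega=U=\R^n$. For $k\ge2$ let
\[
E_k=k^{-1}\mathbb Z^n+\big([0,k^{-n/d}]^d\times\{0\}\big).
\]
Thus $E_k$ has one piece, of measure $k^{-n}$, for each cube of a grid of side $1/k$. A set $W$ of diameter $r$ meets at most $(kr+2)^n$ of these cubes, so $\HM^d(E_k\cap W)\le(r+2/k)^n=:\varepsilon_k(r)$. Hence $E_k\in\QM_d(\R^n,\R^n,1,\varepsilon_k)$, and $\varepsilon(r)=r^n=o(r^d)$. But $\mu=\LM^n$ and $\Sigma=\R^n$. This set is not locally $\HM^d$-finite, so it is not quasiminimal, and Theorem \ref{thm:QM}(2) fails for it. The example also shows that $o(r^m)$ in (4) cannot be replaced by $O(r^m)$. The step of \cite{Fang20} that fails here is the last assertion of its Lemma 4.8.
\end{example}

We use the following standard facts, in which $\nu$ is a Radon measure and all sets are Borel.
\begin{itemize}
\item[(F1)] If $\Theta^{*s}(\nu,\cdot)\le t$ on $X$, where $0<t<\infty$, then $\nu(X)\le2^st\,\HM^s(X)$. If $\Theta^{*s}(\nu,\cdot)\ge t$ on $X$, then $\nu(X)\ge t\,\HM^s(X)$ \cite[6.9]{Mat}. In particular $\nu(X)=0$ if $\Theta^{*s}(\nu,\cdot)=0$ on $X$ and $X$ is $\sigma$-finite for $\HM^s$.
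\item[(F2)] If a family of closed balls contains arbitrarily small balls centred at $\nu$-almost every point of $X$, then a countable disjoint subfamily covers $\nu$-almost all of $X$. The Lebesgue differentiation theorem holds for Radon measures \cite[Chapter 2]{Mat}.
\item[(F3)] A $d$-rectifiable set is covered, up to an $\HM^d$-null set, by countably many $d$-dimensional $C^1$ submanifolds. A locally $\HM^d$-finite set that is not $d$-rectifiable contains a compact purely $d$-unrectifiable set of positive finite measure \cite[Chapter 15]{Mat}.
\item[(F4)] (Besicovitch--Federer) A purely $d$-unrectifiable set of finite $\HM^d$ measure has null orthogonal projection onto almost every $d$-plane \cite[18.1]{Mat}. So, in almost every orthonormal basis, its projections onto all coordinate $d$-planes are null.
\item[(F5)] A $C^1$ submanifold of $\R^n$ without boundary is a $C^1$ retract of an open neighbourhood \cite[3.1.20]{Fed}.
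\item[(F6)] For any coefficient group, \v{C}ech homology agrees with cellular homology on finite polyhedra, and $\cech_*(\bigcap X_i)=\varprojlim\cech_*(X_i)$ for a decreasing sequence of compact sets \cite[Chapters IX, X]{ES}.
\end{itemize}

\section{Deformation theorem}

Fix an orthonormal basis of $\R^m$. For $I\subseteq\{1,\dots,m\}$ let $\pi_I$ be the projection onto the coordinates in $I$, and put
\[
\sigma(X)=\sum_{|I|=d}\LM^d(\pi_IX),\qquad\text{so that}\quad\sigma(X)\le2^m\HM^d(X).
\]

\begin{theorem}\label{thm:def}
Let $K\subseteq\R^m$ be compact, $\ell>0$ and $N=K^\ell$. Let $F\subseteq\R^m$ be such that $F\cap\overline N$ is compact and has finite $\HM^d$ measure. Suppose that either $j=d+1$, or $j=d$ and $\sigma(F\cap K)\le\ell^d/2$. Then there are a grid of closed cubes of side $\ell$, with $(j-1)$-skeleton $S$, and a Lipschitz map $\phi:\R^m\to\R^m$ such that $\phi$ maps each cube into itself, $\phi=\id$ outside $N$, and
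\[
\phi(F\cap K)\subseteq S,\qquad\HM^d\big(\phi(F\cap N)\setminus S\big)\le c_0\,\HM^d(F\cap N\setminus K),
\]
where $c_0=2^{m+1}(2\sqrt m)^d$.
\end{theorem}

\begin{proof}
If $K=\emptyset$ or $j>m$, take $\phi=\id$. Otherwise rescale so that $\ell=1$, and put $\chi=\min\{1,\dist(\cdot,K)\}$. Write $\langle t\rangle=t-\lfloor t\rfloor$. For $a\in[0,1)^m$, let $\kappa_a(x)$ be the $j$-th smallest of the numbers $\langle x_i-a_i\rangle$. For fixed $x$ and $0<s\le1$, the set of $a$ with $\kappa_a(x)<s$ has measure at most $\binom mjs^j\le2^ms^d$. By Fubini's theorem, the integral over $a$ of
\[
J(a)=\int_{F\cap N\cap\{\kappa_a<\chi\}}\chi^{-d}\ud\HM^d
\]
is at most $2^m\HM^d(F\cap N\setminus K)$.

If $\kappa_a$ vanishes somewhere on $F\cap K$, then $\pi_Ia\in\pi_I(F\cap K)+\mathbb Z^j$ for some $I$ with $|I|=j$. Such $a$ form a set of measure at most $\sum_{|I|=j}\LM^j(\pi_I(F\cap K))$. This sum is $0$ if $j=d+1$, and at most $1/2$ if $j=d$. So we can choose $a$ such that
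\[
\kappa_a>0\ \text{ on }F\cap K,\qquad J(a)\le2^{m+1}\HM^d(F\cap N\setminus K).
\]
Translate so that $a=0$, write $\kappa=\kappa_0$, and use the grid with vertices $\mathbb Z^m$. There is $\delta\in(0,1)$ such that $\kappa\ge\delta$ on $F\cap\{\chi\le\delta\}$. Otherwise compactness would give a point of $F\cap K$ with $j$ integer coordinates.

Put $s(x)=\max\{\chi(x),\delta\}$ and define
\begin{equation}\label{eq:stair}
\phi(x)_i=\lfloor x_i\rfloor+\min\Big\{1,\frac{\langle x_i\rangle}{s(x)}\Big\},\qquad1\le i\le m.
\end{equation}
The function $(t,s)\mapsto\lfloor t\rfloor+\min\{1,\langle t\rangle/s\}$ is continuous and piecewise smooth on $\R\times(0,1]$, and both partial derivatives are bounded by $1/s$. Since $s(\cdot)$ is $1$-Lipschitz, $\phi$ is $(2\sqrt m/s_0)$-Lipschitz on any ball where $s\ge s_0$. So $\phi$ is Lipschitz, and by cutting a Borel set $X$ into small pieces we get
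\begin{equation}\label{eq:area}
\HM^d(\phi(X))\le(2\sqrt m)^d\int_Xs^{-d}\ud\HM^d.
\end{equation}
The map $\phi$ preserves each cube, and it is the identity outside $N$, where $s=1$.

If $\kappa(x)\ge s(x)$, then at most $j-1$ coordinates of $\phi(x)$ are not integers, so $\phi(x)\in S$. At every other point $x\in F\cap N$, the choice of $\delta$ forces $\chi(x)>\delta$. Then $x\notin K$ and $\kappa(x)<s(x)=\chi(x)$. By \eqref{eq:area}, the image of these points has measure at most $(2\sqrt m)^dJ(a)$.
\end{proof}

Note that $\phi$ moves points by at most $\sqrt m\,\ell$, and that $\HM^d(S)=0$ when $j=d$.

We also need the usual cut-off projection onto a plane. Write $\R^m=\R^d\times\R^{m-d}$, $T=\R^d\times\{0\}$ and $D_\rho=T\cap\cball(0,\rho)$. With $\beta(s)=\min\{1,\max\{0,s-1\}\}$, put
\begin{equation}\label{eq:flat}
g_{\rho,t}(y,z)=\Big(y,\ \beta\big(t^{-1}\dist((y,z),D_\rho)\big)\,z\Big).
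\end{equation}
This map is the orthogonal projection onto $T$ in $D_\rho^t$, and the identity outside $D_\rho^{2t}$. It preserves $y$ and does not increase $|z|$. It is $3$-Lipschitz, because $|z|<2t$ in $D_\rho^{2t}$.

\section{Quasiminimal sets on a $C^1$ submanifold}

We keep the hypotheses and notation of Theorem \ref{thm:QM}, and put $\mu_k=\HM^d\mr(E_k\cap U)$. Condition (c) of Definition \ref{def:QM} will never be used for the sets $E_k$. Fix $r_*>0$ with $M(r_*)<\infty$. After discarding finitely many $k$, we have $M_k(r_*)\le M(r_*)+1$.

A \emph{chart at} $x\in\Omega\cap U$ is a $2$-biLipschitz $C^1$ diffeomorphism $f$ from a neighbourhood of $x$ in $\Omega\cap U$ onto a ball $\oball(0,R)\subseteq\R^m$, such that $4R\le r_*$, $f(x)=0$ and $Df(x)$ is an isometry. In a chart we transport $E_k$, $E$, $\mu_k$ and $\mu$ by $f$ and keep their names, while balls and $\HM^d$ are those of $\R^m$. This changes the $\HM^d$ measure of a set by a factor of at most $2^d$. For subsets of $\cball(0,r)$ the factor is $1+o(1)$ as $r\to0$.

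Let $\phi:\R^m\to\R^m$ be Lipschitz and equal to the identity outside an open set $V$, with $V\cup\phi(V)\subseteq\cball(y,\rho)\subseteq\oball(0,R)$. Then $f^{-1}\circ\phi\circ f$, extended by the identity, is a deformation; the homotopy is linear in the chart. Apply (b) to the points that it moves, and note that the other points of $E_k\cap V$ lie in $\phi(E_k\cap V)$. With $A=2^d(M(r_*)+2)$ we obtain
\begin{equation}\label{eq:comp}
\mu_k(V)\le A\,\HM^d(\phi(E_k\cap V))+\varepsilon_k(4\rho).
\end{equation}
This is the only consequence of (b) used in this section.

\begin{lemma}\label{le:decay}
There are $\Lambda\in(1,2]$ and $c,C>0$, depending only on $m$, $d$ and $A$, such that in any chart, for $|y|<R/2$ and $0<r\le R/4$,
\begin{equation}\label{eq:decay}
\mu(\oball(y,r))\le\Lambda^{-m-1}\mu(\oball(y,\Lambda r))+\varepsilon(8r)+Cr^d.
\end{equation}
The term $Cr^d$ can be omitted if $\mu(\cball(y,r)\setminus Z)\le cr^d$ for some compact set $Z$, possibly empty, such that $\sigma(Z)=0$ in some orthonormal basis.
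\end{lemma}

\begin{proof}
Put $b=2^dAc_0$. Choose $0<\tau\le1/(1+\sqrt m)$ so small that $\Lambda=1+2\tau$ satisfies $\Lambda^{m+1}\le(1+b)/b$. Apply Theorem \ref{thm:def} with $F=E_k$, $K=\cball(y,r)$, $\ell=\tau r$ and $j=d+1$. Since $N\cup\phi(N)\subseteq\cball(y,2r)$, inequality \eqref{eq:comp} gives
\[
\mu_k(K)\le b\,\mu_k(N\setminus K)+A\,\HM^d(S\cap\cball(y,2r))+\varepsilon_k(8r).
\]
The middle term is at most $Cr^d$. Add $b\,\mu_k(K)$ to both sides, divide by $1+b$, and let $k\to\infty$. As $\overline N\subseteq\oball(y,\Lambda r)$, we get \eqref{eq:decay}.

For the second assertion take $c=4^{-m-1}\tau^d$. For every $t>0$,
\[
\limsup_k\sigma(E_k\cap K)\le\sigma(Z^t)+4^m\mu(K\setminus Z^t)\le\sigma(Z^t)+\ell^d/4.
\]
Since $Z$ is compact, $\sigma(Z^t)\to\sigma(Z)=0$ as $t\to0$. So for large $k$ we may take $j=d$ instead, and then the middle term vanishes.
\end{proof}

We shall iterate \eqref{eq:decay} in the following elementary way. If $v\ge0$ is locally bounded on an interval $(0,r_0]$, and $v(r)\le\Lambda^{-1}v(\Lambda r)+h(r)$ for all small $r$, then summing a geometric series gives
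\begin{equation}\label{eq:iter}
\limsup_{r\to0}v(r)\le(1-\Lambda^{-1})^{-1}\limsup_{r\to0}h(r).
\end{equation}
The same is true along a single sequence of radii $\Lambda^{-i}r$.

\begin{proposition}\label{prop:rect}
The set $E$ is relatively closed in $U$, locally $\HM^d$-finite in $U$, and $d$-rectifiable. Moreover $\mu\mr E=\theta\,\HM^d\mr E$ for a Borel function $\theta$ with $0<\theta<\infty$.
\end{proposition}

\begin{proof}
We work in a chart, at points $|y|<R/2$. Put $v_y(r)=r^{-d}\mu(\oball(y,r))$ and $h(r)=r^{-d}\varepsilon(8r)$, so that $h(r)\to0$. Since $d\le m$, \eqref{eq:decay} gives
\begin{equation}\label{eq:v}
v_y(r)\le\Lambda^{-1}v_y(\Lambda r)+h(r)+C.
\end{equation}
By \eqref{eq:iter}, the upper density of $\mu$ is bounded.

Put $c_1=c\Lambda^{-d}$, and choose $r_0\le R/4$ such that $h\le(1-\Lambda^{-1})c_1$ on $(0,r_0]$. Suppose that $v_y(r)\le c_1$ for some $r\le r_0$. By Lemma \ref{le:decay} with $Z=\emptyset$, inequality \eqref{eq:v} holds without $C$ at the radius $r/\Lambda$, and so $v_y(r/\Lambda)\le c_1$. By induction it holds without $C$ at all radii $\Lambda^{-i}r$, $i\ge1$. Hence $v_y(\Lambda^{-i}r)\to0$, and $y\notin E$. We have shown that
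\begin{equation}\label{eq:lower}
\mu(\oball(y,r))>c_1r^d\qquad\text{for }y\in E,\ |y|<R/2,\ 0<r\le r_0.
\end{equation}
A limit of such points again has positive density, so $E$ is relatively closed. By (F1), the two density bounds make $\mu\mr E$ and $\HM^d\mr E$ comparable. This gives the local finiteness and the function $\theta$.

Suppose that $E\cap\oball(0,R/2)$ is not rectifiable. By (F3) and (F4), it contains a compact set $Z$ with $\mu(Z)>0$ and with $\sigma(Z)=0$ in some basis. By (F2) there is $y\in Z$ such that
\[
\mu(\cball(y,r)\setminus Z)=o\big(\mu(\cball(y,r))\big)=o(r^d).
\]
Then \eqref{eq:v} holds without $C$ for all small $r$. So $v_y(r)\to0$, which contradicts $y\in E$.
\end{proof}

\begin{proposition}\label{prop:spt}
Assertion {\rm(4)} of Theorem \ref{thm:QM} holds.
\end{proposition}

\begin{proof}
As $E\subseteq\Sigma$ is relatively closed, $\Sigma=E$ if and only if $\mu(\Sigma\setminus E)=0$. By (F1), this holds when $\Sigma$ is locally $\HM^d$-finite. The converse follows from Proposition \ref{prop:rect}.

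Suppose that $\varepsilon(r)=o(r^m)$. At a point $y\notin E$ of a chart, \eqref{eq:decay} holds without $Cr^d$ for small $r$. Applying \eqref{eq:iter} to $r^{-m}\mu(\oball(y,r))$ gives $\Theta^{*m}(\mu,y)=0$. Since $\Omega$ is $\sigma$-finite for $\HM^m$, (F1) gives $\mu(\Sigma\setminus E)=0$.

Suppose that $\sup_k\varepsilon_k(r)=o(r^d)$, and take a chart at $x\in\Sigma$. Then \eqref{eq:lower} applies to each constant sequence $E_k,E_k,\dots$, with $c_1$ and $r_0$ independent of $k$. By (F1), $\mu_k$ has positive upper density $\mu_k$-almost everywhere, so we can choose such points $y_k\to0$. For small $r$ we get $\mu(\cball(0,2r))\ge\limsup_k\mu_k(\oball(y_k,r))\ge c_1r^d$. Thus $x\in E$.
\end{proof}

By (F3), applied in charts, countably many $d$-dimensional $C^1$ submanifolds $\Gamma\subseteq\Omega$ cover $\HM^d$-almost all of $E$. Differentiate $\mu$ and $\HM^d\mr E$ with respect to $\HM^d\mr\Gamma$. At almost every $x\in E\cap\Gamma$, the measures $\mu-\theta(x)\HM^d\mr\Gamma$ and $\HM^d\mr E-\HM^d\mr\Gamma$ have total variation $o(r^d)$ on $\cball(x,r)$. We call such a point \emph{regular}. At a regular point we always use a chart that maps $\Gamma$ onto $T$ near $0$. In that chart, as $r\to0$,
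\begin{equation}\label{eq:reg}
r^{-d}\mu(r\,\cdot\,)\wc\theta(x)\,\HM^d\mr T,\qquad\HM^d\big((E\,\triangle\,T)\cap\cball(0,r)\big)=o(r^d).
\end{equation}

\begin{proposition}\label{prop:one}
At every regular point $x$ we have $\theta(x)\ge1$. Hence $\HM^d\mr E\le\mu$.
\end{proposition}

\begin{proof}
Suppose that $\theta=\theta(x)<1$. Choose $r_i\to0$, and then $k_i$ so large that $\varepsilon_{k_i}(16r_i)=o(r_i^d)$ and that the compact sets $F_i=\cball(0,5)\cap r_i^{-1}E_{k_i}$ satisfy $\HM^d\mr F_i\wc\theta\,\HM^d\mr T$ in $\oball(0,5)$. Fix $0<\tau<1/10$. For large $i$ we deform $F_i$ in three steps.

First let $K=\cball(0,2)\setminus T^{\tau/2}$, $\ell=\tau/(4\sqrt m)$ and $N=K^\ell$. Since $\overline N$ misses $T$, we have $\HM^d(F_i\cap\overline N)\to0$. Theorem \ref{thm:def} with $j=d$ gives maps $\phi_i$, moving points by at most $\tau/4$, such that
\begin{equation}\label{eq:clean}
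\HM^d(\phi_i(F_i\cap N))\to0,\qquad\HM^d\big(\phi_i(F_i)\cap\cball(0,3/2)\setminus T^\tau\big)=0.
\end{equation}

Next let $g=g_{1,\tau}$ and $F_i'=g(\phi_i(F_i))$. By \eqref{eq:clean}, up to a null set, $F_i'\cap\oball(0,1)$ is contained in the orthogonal projection of $\phi_i(F_i)\cap T^\tau$ onto $T$. In particular
\[
\HM^d(F_i'\cap D_\tau)\le\HM^d\big(F_i\cap\{|y|\le\tau,\ |z|\le\tau\}\big)+o(1)\le\theta\,\HM^d(D_\tau)+o(1).
\]
As $\theta<1$, there is a point $a\in D_\tau\setminus F_i'$.

Finally, with $0<\delta<\min\{1,\dist(a,F_i')\}$, let
\[
p_i(w)=a+\frac{w-a}{\max\big\{\delta,\ \min\{1,|w-a|/(1-\tau)\}\big\}}.
\]
This Lipschitz map is the identity outside $\oball(a,1-\tau)$, a ball that lies between $\oball(0,1-2\tau)$ and $\oball(0,1)$. It sends $F_i'\cap T\cap\oball(a,1-\tau)$ into a $(d-1)$-sphere. So it sends $F_i'\cap\oball(a,1-\tau)$ to a null set.

The map $\psi_i=p_i\circ g\circ\phi_i$ is the identity outside $V=N\cup D_1^{2\tau}\cup\oball(0,1)$, and $V\cup\psi_i(V)\subseteq\cball(0,4)$. Since $g$ is $3$-Lipschitz and maps $\oball(0,1-2\tau)$ into itself, \eqref{eq:clean} gives
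\[
\HM^d(\psi_i(F_i\cap V))\le3^d\,\HM^d\big(F_i\cap V\setminus\oball(0,1-2\tau)\big)+o(1).
\]
Insert this in the rescaled inequality \eqref{eq:comp} and let $i\to\infty$. As $\overline V\cap T=D_{1+2\tau}$, we obtain
\[
\theta\omega_d\le6^dA\,\theta\omega_d\big((1+2\tau)^d-(1-2\tau)^d\big).
\]
Since $\theta>0$, this is false for small $\tau$.
\end{proof}

\section{Plateau's problem}

Let $B_0$, $G$ and $L$ be as in Theorem \ref{thm:P}. A compact set $X\supseteq B_0$ \emph{spans} $L$ if the map $\cech_{d-1}(B_0;G)\to\cech_{d-1}(X;G)$ induced by inclusion vanishes on $L$. By functoriality, this property passes to compact supersets of $X$, and to images of $X$ under continuous maps that fix $B_0$ pointwise. The \emph{competitors} are the subsets of $\Omega$ that span $L$. Minimizers and minimizing sequences refer to the functional $\HM^d(X\setminus B_0)$ on competitors.

\begin{lemma}\label{le:span}
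Let $E_k\subseteq\cball(0,R)\subseteq\R^n$ be compact sets that span $L$. Let $X\supseteq B_0$ be a compact set such that $\HM^d(E_k\setminus X^t)\to0$ for every $t>0$. Then $X$ spans $L$.
\end{lemma}

\begin{proof}
Fix $t>0$. For large $k$, Theorem \ref{thm:def} applies in $\R^n$ with $F=E_k$, $K=\cball(0,R)\setminus X^t$, $\ell=t/(2\sqrt n)$ and $j=d$. The resulting map $\phi$ fixes $B_0$. Let $P$ be the union of the cubes of the grid that meet $X^t$, so that $B_0\subseteq P\subseteq X^{2t}$. Then $\phi(E_k)\subseteq P\cup S'$, where $S'$ is a finite union of $(d-1)$-dimensional faces. Hence $P\cup S'$ spans $L$.

The complexes $P$ and $P\cup S'$ have the same $d$-cells, so $\cech_{d-1}(P;G)\to\cech_{d-1}(P\cup S';G)$ is injective by (F6). Thus $P$ spans $L$, and so does $\overline{X^{2t}}$. Let $t\to0$ and use the continuity in (F6).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:P}]
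Let $\{E_k\}$ be a uniformly bounded minimizing sequence, and let $\alpha$ be the infimum. If $\alpha=\infty$, every competitor is a minimizer. Otherwise put $U=\R^n\setminus B_0$, and pass to a subsequence along which the measures $\HM^d\mr(E_k\cap U)$ are finite and converge weakly in $U$ to some $\mu$.

For $\varphi\in\mathcal D(\Omega,U)$ the set $\varphi(E_k)$ is a competitor, so
\[
\alpha\le\HM^d(E_k\cap U\setminus W_\varphi)+\HM^d(\varphi(E_k\cap W_\varphi)).
\]
Thus $E_k$ satisfies (a) and (b) of Definition \ref{def:QM}, with $M_k\equiv1$ and $\varepsilon_k\equiv\HM^d(E_k\cap U)-\alpha\to0$. Propositions \ref{prop:spt} and \ref{prop:one} show that $\Sigma=U\cap\spt\mu$ satisfies $\HM^d(\Sigma)\le\mu(U)\le\alpha$. The set $B_0\cup\Sigma\subseteq\Omega$ is compact, and it spans $L$ by Lemma \ref{le:span}. It is therefore a minimizer.

If $\Omega$ is bounded, every minimizing sequence is uniformly bounded. If $\R^n\setminus\Omega$ is bounded, take a closed ball whose interior contains $B_0\cup(\R^n\setminus\Omega)$. The nearest-point projection onto this ball is $1$-Lipschitz, fixes $B_0$ and maps $\Omega$ into $\Omega$. So it turns any minimizing sequence into a uniformly bounded one.
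\end{proof}

\section{Quasiminimality of limit sets}

We return to the setting of Section 4. The first step is to push $E_k$ into $E$ inside small balls.

\begin{lemma}\label{le:push}
Let $\eta>0$. For $\mu$-almost every $x\in U$ there are arbitrarily small balls $B=\cball(x,r)\subseteq\R^n$ with $\mu(\partial B)=0$, each admitting deformations $g_k\in\mathcal D(\Omega,\oball(x,r))$ such that
\[
\limsup_k\HM^d\big(g_k(E_k\cap B)\setminus E\big)\le\eta\,\mu(B).
\]
\end{lemma}

\begin{proof}
Fix $0<\tau<1/10$. It suffices to obtain the bound $C\tau\mu(B)$, where in this proof $C$ denotes constants depending only on $n$. We use a chart at $x$ and put $\rho=(1-4\tau)r$. For small $r$, the image of $\Omega\cap\cball(x,r)$ lies between $\cball(0,(1-\tau)r)$ and $\cball(0,(1+\tau)r)$. The maps below move points only within $\cball(0,(1-2\tau)r)$, so they are deformations in $\oball(x,r)$. The condition $\mu(\partial B)=0$ excludes only countably many radii.

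Suppose first that $x$ is a regular point of $E$, and take $g_k=g_{\rho,\tau r}$ for all $k$. This map is $3$-Lipschitz and sends $D_\rho^{\tau r}$ into $D_r$. By \eqref{eq:reg}, the upper limit in question is at most
\[
C\,\HM^d(D_r\setminus E)+C\mu\big(\cball(0,(1+\tau)r)\setminus D_\rho^{\tau r}\big)\le C\tau\theta(x)r^d+o(r^d).
\]
This is enough, since $\mu(B)=\theta(x)\omega_dr^d+o(r^d)$.

Suppose now that $x\notin E$. By (F1) we may assume that $\Theta^{*n}(\mu,x)>0$. Put $q=1-5\tau$. There are arbitrarily small $r$ with $\mu(\partial B)=0$ and $\mu(\oball(x,qr))\ge q^{n+1}\mu(B)$, for otherwise iteration would give $\mu(\cball(x,r))=O(r^{n+1})$. Take $K=\cball(0,\rho)$ and $\ell=\tau r/\sqrt m$. Since $\mu(K)=o(r^d)$, Theorem \ref{thm:def} applies to $E_k$ with $j=d$ when $r$ is small and $k$ is large. Let $g_k$ be the resulting map, and the identity for the remaining $k$. For large $k$ it sends $E_k\cap K$ to a null set, and $K$ contains the image of $\Omega\cap\oball(x,qr)$. Hence
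\[
\limsup_k\HM^d(g_k(E_k\cap B))\le C\mu\big(B\setminus\oball(x,qr)\big)\le C(1-q^{n+1})\mu(B)\le C\tau\mu(B).\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:main}
Let $\varphi\in\mathcal D(\Omega,U)$, $W=W_\varphi$ and $r=\diam W$. If $M(r)<\infty$, then
\[
\mu(W)\le M(r)\,\HM^d(\varphi(E\cap W))+\varepsilon(r).
\]
\end{proposition}

\begin{proof}
We first cut off $\varphi$ near the boundary of $W$, which may carry mass. Let $\xi$ be a $C^1$ retraction of a neighbourhood of $\Omega\cap U$ onto $\Omega\cap U$. It is Lipschitz on a compact neighbourhood of $\overline{W\cup\varphi(W)}$. Put $u(x)=|\varphi(x)-x|$. For small $t>0$, and with $\beta$ as in \eqref{eq:flat}, define
\[
\varphi_t(x)=\xi\big(x+\beta(u(x)/t)(\varphi(x)-x)\big)\quad\text{for }x\in W,
\]
and $\varphi_t=\id$ on $\Omega\setminus W$. Then $\varphi_t=\id$ where $u\le t$, and $\varphi_t=\varphi$ where $u\ge2t$. Since $v\mapsto\beta(|v|/t)v$ is $3$-Lipschitz, $\varphi_t$ is $\lambda$-Lipschitz on $W$ with $\lambda$ independent of $t$. Moving the coefficient $\beta$ linearly to $1$ gives a homotopy to $\varphi$. So $\varphi_t\in\mathcal D(\Omega,U)$.

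Let $\eta>0$. By (F2) there are finitely many disjoint balls $B_i\subseteq U$ as in Lemma \ref{le:push}, centred in $W$, such that
\[
\varphi(\Omega\cap B_i)\cap B_i=\emptyset,\qquad\mu(W\setminus Y)\le\eta,\quad\text{where }Y=\Omega\cap\bigcup_iB_i\subseteq W.
\]
Let $g_k$ be the composition of the deformations given by the lemma in these balls. It maps each $\Omega\cap B_i$ into itself and is the identity outside $Y$. Fix $t$ so small that $u\ge2t$ on $Y$, and put $Q=\{u\ge t\}$, a compact subset of $W$.

The deformation $\psi_k=\varphi_t\circ g_k$ sends each $\Omega\cap B_i$ out of $B_i$. So $Y\subseteq W_{\psi_k}\subseteq Q$, and in particular $\diam W_{\psi_k}\le r$. Moreover
\[
\psi_k(E_k\cap W_{\psi_k})\subseteq\varphi(E\cap W)\ \cup\ \varphi_t\big(g_k(E_k\cap Y)\setminus E\big)\ \cup\ \varphi_t(E_k\cap Q\setminus Y).
\]
The quasiminimality of $E_k$ therefore gives
\[
\mu_k(Y)\le M_k(r)\Big(\HM^d(\varphi(E\cap W))+\lambda^d\HM^d\big(g_k(E_k\cap Y)\setminus E\big)+\lambda^d\mu_k(Q\setminus Y)\Big)+\varepsilon_k(r).
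\]
Let $k\to\infty$. Since $Q$ is compact and $\mu(\partial B_i)=0$, we get
\[
\mu(W)-\eta\le M(r)\Big(\HM^d(\varphi(E\cap W))+\lambda^d\eta\,\mu(W)+\lambda^d\eta\Big)+\varepsilon(r).
\]
Now let $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:QM}]
By Proposition \ref{prop:rect}, $E$ is rectifiable and satisfies (a) of Definition \ref{def:QM}. By Proposition \ref{prop:one}, $\HM^d\mr E\le\mu$. This gives (2) and, together with Proposition \ref{prop:main}, condition (b).

In a chart at $x\in E$, apply Proposition \ref{prop:main} to the map $w\mapsto w+r\max\{0,r-|w|\}e_1$, with $r$ small. It is $(1+r)$-Lipschitz and moves exactly the points of $\oball(0,r)$. Hence, as $r\to0$,
\[
\mu(\oball(0,r))\le(1+o(1))\,M(4r)\,\HM^d(E\cap\oball(0,r))+o(r^d).
\]
Since $\Theta^{*d}(\mu,x)>0$, this proves (c). At a regular point it gives $\theta(x)\le M(0+)$, by \eqref{eq:reg}. So (1) holds.

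For (3) we may assume that $\HM^d(\Sigma\cap H)<\infty$. Then $\mu(H\setminus E)=0$ by (F1), and
\[
\limsup_k\HM^d(E_k\cap H)\le\mu(H)=\mu(E\cap H)\le M(0+)\,\HM^d(\Sigma\cap H).
\]
Assertion (4) is Proposition \ref{prop:spt}.
\end{proof}

\begin{remark}\label{rem:union}
One may prefer to take $r=\diam(W_\varphi\cup\varphi(W_\varphi))$ in Definition \ref{def:QM}. Only the bound on the diameter in Proposition \ref{prop:main} is affected. There, $W_{\psi_k}\cup\psi_k(W_{\psi_k})$ lies within distance $O(t)$ of $W\cup\varphi(W)$, with $t$ arbitrarily small, and it lies in the convex hull of that set if $m=n$. So with this convention Theorem \ref{thm:QM} holds unchanged if $m=n$. In general it holds with the right limits $M(r+)$ and $\varepsilon(r+)$ in the quasiminimality of $E$.
\end{remark}

\end{document}
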